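\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\br}{\mathbf r}
\newcommand{\bz}{\mathbf z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{$1/f$ Noise Without a Low Frequency Cutoff in a Coulomb Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the local charge noise of a 3D Coulomb glass of point charges on random sites is $1/f$ noise down to zero frequency, provided that the number of electrons that can hop together has some bound $k$. The disorder averaged spectrum lies between $c/[\omega\ln^{6k+1}(\gamma/\omega)]$ and $C/\omega$, where $\gamma$ is the attempt rate, so the spectral exponent is exactly 1. The bounds hold for the full many-electron master equation with unscreened interactions, uniformly in the sample size. When any number of electrons may tunnel together, we prove that in the limit of small localization length $\xi$ the exponent tends to 1 for $\ln(\gamma/\omega)$ up to $(T_0/T)^6$, apart from logarithms, where $k_BT_0=e^2/\kappa\xi$. The best earlier estimate of this range is $(T_0/T)^3$. The bounds come from compact clusters whose two ground states have different total charge.
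\end{abstract}

\maketitle

\section{Introduction}

Hopping conductors show $1/f$ noise at frequencies many decades below the rate of a typical hop \cite{Kogan96,Massey97}. A theory of this noise has to find fluctuators that are very slow and yet not too rare. We will write $x=\ln(\gamma/\omega)$, where $\gamma$ is the attempt rate, and $k_BT_0=e^2/\kappa\xi$, where $\kappa$ is the dielectric constant and $\xi$ the localization length.

Shklovskii and Kogan proposed that the fluctuators are isolated sites that trade electrons with the conducting network \cite{Shklovskii80,Kogan81}. Shtengel and Yu extended this picture to variable range hopping, representing the interactions by a single particle density of states \cite{Shtengel03}. They found numerically that $S(\omega)\sim\omega^{-\alpha}$ with $\alpha$ between 1.07 and 1.16, and that for some parameters $S$ saturates at low frequency. Shklovskii's analysis of such traps gives $\omega S\propto\exp[-{\rm const}\,(T/T_0)^3x^6]$, so that the $1/f$ law ends at $x\sim(T_0/T)^{3/5}$ \cite{Shklovskii03}. Amir, Oreg and Imry obtained $1/f$ noise in the site occupations from a local mean field theory \cite{Amir09}.

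Clusters of several electrons can be slow without being so rare \cite{Aggregates,Burin06}. The widest range known to us is that of Burin, Shklovskii, Kozub, Galperin and Vinokur \cite{Burin06}. For neutral ``chessboard'' clusters they estimated
\begin{equation}
\omega S\propto\exp\left[-{\rm const}\,(T/T_0)^{3/5}x^{6/5}\right],
\label{eq:burin}
\end{equation}
which moves the cutoff to $x\sim(T_0/T)^3$. In all of these calculations the charges around a fluctuator are held fixed or treated in mean field.

Here we treat the interacting system without either approximation. If at most $k$ electrons hop at once, we prove that $\omega S\ge c\,x^{-(6k+1)}$, so there is no cutoff. The case $k=1$ is the sequential hopping model that Ref.~\cite{Shtengel03} treats in mean field. If $k=\infty$, as in Ref.~\cite{Burin06}, we prove that $\omega S\ge\exp[-C(T/T_0)^{6/5}x^{6/5}\ln x]$ with $C$ independent of $\xi$. This improves on Eq.~(\ref{eq:burin}) when $\xi$ is small. Both results concern the local charge in the classical point charge model, and they use clusters that can be smaller than $\xi$.

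Section IIA defines the model and reduces the noise to a variational problem. Section IIB controls the potential produced by the rest of the glass, and Sec.~IIC constructs highly charged clusters. Section III gives the two theorems and discusses their scope.

\section{Calculation}

\subsection{Noise Spectral Density}

We measure energies in units of $k_BT$ and lengths in units of $e^2/\kappa k_BT$. Then $\xi=T/T_0$, and we assume $\xi\le1$. The sites $\br_i$ form a Poisson process of density $n$ in a ball of radius $L$. Including its neutralizing background, a site has charge $s_i=\frac12$ when occupied and $s_i=-\frac12$ when empty. The energy is
\begin{equation}
H=\sum_i\phi_is_i+\sum_{i<j}\frac{s_is_j}{r_{ij}},
\end{equation}
with independent $\phi_i$ uniform in $[-W/2,W/2]$. The equilibrium distribution is $\pi(s)\propto e^{-H(s)}$, which gives half filling on average. Brackets denote thermal averages and a bar denotes the disorder average.

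A \emph{move} empties $l\le k$ occupied sites and fills $l$ empty ones. Let $A$ be the set of these $2l$ sites, and let $D$ be the least total length of $l$ hops that accomplish the move. Its rate is
\begin{equation}
\gamma\,\Phi(A)\,e^{-2D/\xi}\min(1,e^{-\Delta H}).
\label{eq:rate}
\end{equation}
For $l=1$ we take $\Phi=1$, which is the Miller--Abrahams rate with a constant prefactor. For $l\ge2$ the prefactor must decay with distance, since otherwise unrelated hops far apart would occur together. We assume only that $\Phi$ depends on the positions in $A$ and that, for some constant $C_1$:
\begin{itemize}
\item[(i)] $\Phi(A)\ge(2+{\rm diam}\,A)^{-C_1|A|}$.
\item[(ii)] If a nonempty finite set $A_0$ is added to the Poisson sites, the sum of $\Phi e^{-D}$ over the moves with $A\supset A_0$ has mean at most $C_1^{|A_0|}$.
\end{itemize}
An example is $\Phi=(1+{\rm diam}\,A)^{-4|A|}$ for $l\ge2$, in which each Poisson site carries an integrable factor $(1+r)^{-4}$.

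We study the charge $q=\sum_{i\in{\rm cell}}s_i$ in a cubic cell of any fixed side $b$. The center of the cell is within $L/2$ of the center of the sample, and we use it as the origin. By detailed balance, $\langle q(0)q(t)\rangle=\sum_aw_ae^{-\nu_a|t|}$ with $w_a,\nu_a\ge0$. For $\omega>0$ the spectral density is
\begin{equation}
S(\omega)=4\sum_a\frac{w_a\nu_a}{\nu_a^2+\omega^2}\le\frac{2\langle q^2\rangle}{\omega}.
\label{eq:S}
\end{equation}
Since $|q|$ is at most half the number of sites in the cell, $\omega\overline S\le C$. Throughout, $c$ and $C$ are positive constants that may change from line to line and never depend on $L$ or $\omega$.

For a lower bound we must show that some modes have $\nu_a$ close to $\omega$. Give the move $s\leftrightarrow s'$ the conductance $G(s,s')=\gamma\Phi e^{-2D/\xi}\min[\pi(s),\pi(s')]$, and let $\cE(u)=\sum_{\{s,s'\}}G(s,s')[u(s)-u(s')]^2$. Minimizing mode by mode gives
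\begin{equation}
\Theta(\omega)\equiv\sum_a\frac{w_a\nu_a}{\nu_a+\omega}
=\min_u\left[\langle(q-u)^2\rangle+\frac{\cE(u)}{\omega}\right].
\label{eq:theta}
\end{equation}
Thus $\Theta(\omega)$ measures the weight of the modes faster than $\omega$.

\begin{lemma}\label{lem:crit}
Let $B\ge1$. Suppose that $\Theta(\omega)\ge1/B$, and that some $u$ satisfies $\langle(q-u)^2\rangle\le1/(4B)$ and $\cE(u)\le B\omega$. Then $\omega S(\omega)\ge1/(2B^3)$.
\end{lemma}

\begin{proof}
With $\omega'=4B^2\omega$, Eq.~(\ref{eq:theta}) gives $\Theta(\omega')\le1/(2B)$. Hence
\[
\frac1{2B}\le\Theta(\omega)-\Theta(\omega')
=\sum_a\frac{w_a\nu_a(\omega'-\omega)}{(\nu_a+\omega)(\nu_a+\omega')}
\le\frac{\omega'}{4}S(\omega).\qedhere
\]
\end{proof}

To bound $\Theta$ from below, take a self-avoiding path of $p$ moves whose ends differ in $q$ by at least 1. Let $\mu$ be the smallest of the two end weights $\pi$ and the $p$ ratios $G/\omega$. By the Cauchy--Schwarz inequality, the $p+2$ corresponding terms in Eq.~(\ref{eq:theta}) add up to at least $\mu/(p+2)$ for every $u$. For any family of disjoint paths, therefore,
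\begin{equation}
\Theta(\omega)\ge\sum_{\rm paths}\frac{\mu}{p+2}.
\label{eq:path}
\end{equation}

\subsection{Potential in a Void}

Fix $R$ with $4\le R\le L/4$. We call a site \emph{inner} if $r_i<R$ and \emph{outer} otherwise. The inner and outer sites are independent Poisson processes. Let $\zeta$ be the configuration of the outer charges, and $\pi_0(\zeta)$ its equilibrium distribution when the inner sites are absent. Define
\[
U(\br)=\sum_{j\ {\rm outer}}\frac{s_j}{|\br-\br_j|},\qquad
\cU=\max_{r\le R/2}|U(\br)|.
\]
In principle $\cU$ can be of order $L^2$, and a large potential would destroy any barrier inside the void. The following bound shows that such fluctuations are harmless. It does not assume screening or the absence of a glass transition.

\begin{lemma}\label{lem:pot}
There is a $C$, depending only on $n$ and $W$, such that with probability at least $3/4$ over the outer positions,
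\begin{equation}
\langle e^{\lambda\cU}\rangle_0\le e^{C(\lambda^2+R^3)}\qquad\text{for all }\lambda\ge0.
\label{eq:moment}
\end{equation}
\end{lemma}

The idea is that a high potential in the void forces some electron to sit at a high energy. Maximum principles have been used in a related way for Coulomb gases with mobile particles \cite{Thoma}.

\begin{proof}
\emph{Finding the electron.} Let $V(\br)=\frac12\sum_j'|\br-\br_j|^{-1}$, where the prime selects the outer sites with $r_j\le L/2$. Then $U+V=\sum_jp_j/|\br-\br_j|$, with $0<p_j\le1$ on occupied sites and $p_j\le0$ on empty ones. Let $a_j$ be the smaller of 1 and half the distance from $j$ to the nearest other outer site. Spread each $p_j$ over a sphere of radius $a_j/2$:
\[
F(\br)=\sum_j\frac{p_j}{\max(|\br-\br_j|,a_j/2)}.
\]
This function is continuous, vanishes at infinity, and equals $U+V$ for $r\le R/2$. It is subharmonic except on the spheres of occupied sites.

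Suppose that $U>v\ge0$ somewhere in $r\le R/2$. Then $F_{\max}>0$, so the maximum is attained on the sphere of some occupied site $j$. Put $F_j=\sum_{i\ne j}p_i/|\br-\br_i|$. The function $F_{\max}-F_j$ is positive and harmonic within distance $a_j$ of $\br_j$, and it is at most $2/a_j$ at a point at distance $a_j/2$. Harnack's inequality bounds its central value by $9/2$ times this, so $F_j(\br_j)\ge F_{\max}-9/a_j$.

To convert this into a bound on the site energy $\varepsilon_j=\phi_j+\sum_{i\ne j}s_i/r_{ij}$ of the outer system, define
\[
\Omega=\max_{r\le R/2}|V(\br)-V(0)|,\qquad
X_j=\frac12{\sum_{i\ne j}}'\left[\frac1{r_i}-\frac1{\max(r_{ij},1)}\right],\qquad
Y_j=\sum_{i:\,0<r_{ij}<1}\frac1{r_{ij}}.
\]
We have $F_{\max}\ge v+V(0)-\Omega$ and $1/a_j\le2+2Y_j$. Also $V(0)-\frac12\sum_{i\ne j}'r_{ij}^{-1}\ge X_j-Y_j/2$. Hence
\begin{equation}
\varepsilon_j\ge v-K_j,\qquad K_j=W/2+18+\Omega+19Y_j-X_j.
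\label{eq:Kj}
\end{equation}
The numbers $K_j$ depend only on the positions.

\emph{Removing the electron.} Let $P(v)$ be the $\pi_0$ probability that $U>v$ somewhere in $r\le R/2$. Emptying site $j$ multiplies the weight by $e^{\varepsilon_j}$ and lowers $U$ in that ball by less than 1. Summing over $j$ gives
\[
P(v)\le e^{K-v}P(v-1)\qquad(v\ge0),
\]
where $e^K=\max(1,\sum_je^{K_j})$. By iteration, $P(K+l)\le e^{-l^2/2}$ for $l=0,1,2,\dots$. Reversing all $s_j$ and $\phi_j$ gives the same bound for $-U$. Thus $\langle e^{\lambda\cU}\rangle_0\le C\exp[\lambda(K+1)+\lambda^2/2]$, and it remains to show that $K\le CR^{3/2}$ with probability at least $3/4$.

\emph{Averaging over positions.} We use the integral $\int(1/r'-1/|\br'-\br|)^2d^3r'=4\pi r$. By Newton's theorem the mean of $V(0)-V(\br)$ is zero for $r\le R$. It equals $(\pi n/3)(r-R)^2(1+2R/r)$ for $R\le r\le L/2$ and continues to increase beyond that. Outer sites have $r-R\le5(L/2-R)$, so for them the mean is at least $2c_0(r-R)^2$, with $c_0=\pi n/150$. Each of the next three estimates fails with probability less than $1/12$ if its constant is large enough.

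First, $V-V(0)$ is harmonic for $r<R$, where its mean square is at most $\pi nR$. The mean value property on balls of radius $R/2$ gives $\overline{\Omega^2}\le8\pi nR$. Hence $\Omega\le CR^{1/2}$.

Second, given a site at $\br$, the other sites are still Poisson. The terms of $X$ are bounded by $1/2$, and $e^{-t}\le1-t+t^2$ for $|t|\le1$. The Poisson generating functional therefore gives $\overline{e^{-X}}\le\exp[-2c_0(r-R)^2+Cr]$. Integrating over $\br$ and using Markov's inequality, we obtain
\[
\sum_j\exp[c_0(r_j-R)^2-X_j]\le e^{CR}.
\]

Third, $\overline{Y^2}\le C$. By Chebyshev's inequality, the mean number of sites with $19Y_j>z+c_0(r_j-R)^2$ is at most
\[
C\int_{r>R}\frac{d^3r}{[z+c_0(r-R)^2]^2}\le C(R^2z^{-3/2}+z^{-1/2}).
\]
So there is no such site when $z$ is a large multiple of $R^{3/2}$.

Inserting the three estimates in Eq.~(\ref{eq:Kj}) gives $K\le CR^{3/2}$.
\end{proof}

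We will place $m'$ inner sites in $r\le R/2$. If $H_{\rm in}$ is their energy in isolation, the equilibrium weight of the whole system is exactly
\begin{equation}
\pi(s)=Z^{-1}\pi_0(\zeta)\exp\Big[-H_{\rm in}-\sum_{a\ {\rm inner}}s_aU(\br_a)\Big].
\label{eq:weight}
\end{equation}
Let $\Gamma$ be the sum of $\Phi e^{-D}$ over all moves that involve an inner site. By (ii), its mean over the outer sites is at most $(1+C_1)^{m'}$. We call the outer sites \emph{regular} if Eq.~(\ref{eq:moment}) holds and $\Gamma\le4(1+C_1)^{m'}$. For any choice of inner sites this has probability at least $1/2$.

For regular outer sites, Eq.~(\ref{eq:moment}) with $\lambda=R^{3/2}$ shows that the configurations $\zeta$ with $\cU\le CR^{3/2}$ have total $\pi_0$ weight at least $1/2$. We call these configurations \emph{quiet}.

\subsection{Charged Clusters}

For points $\bz_a$ with charges $\sigma_a=\pm\frac12$, let
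\[
h(\sigma)=\sum_{a<a'}\frac{\sigma_a\sigma_{a'}}{|\bz_a-\bz_{a'}|},\qquad
\Delta(\sigma)=h(\sigma)-\min h.
\]
Ground states come in pairs $\pm\sigma^*$. If they are charged, no internal tunneling, however fast, can turn one into the other. Electrons must be exchanged with the surroundings.

It is known that Coulomb repulsion alone can make a cluster skip charge states \cite{Raikh96,DLN}. Di Marino, Lewin and Nenna also showed that the jump in electron number is at most of the order of the square root of that number \cite{DLN}. We do not use their bound, but the following cluster attains this order.

\begin{lemma}\label{lem:ladder}
For every integer $Q\ge1$ there are $m=4000Q^2+Q$ points, with mutual distances between $1/10$ and $m$, for which $h$ has exactly two ground states $\pm\sigma^*$. Their charges are $\pm Q/2$, and all other states have $\Delta\ge7\times10^{-4}$.
\end{lemma}

\begin{proof}
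Set $\epsilon=1/10$, $\delta=\epsilon/20$ and $\Lambda=2000Q$. Form a ladder whose rung $i=1,\dots,Q\Lambda$ consists of the points $(i,0,\pm\epsilon/2)$. Add side sites at $(a\Lambda,\frac12,\delta)$ for $a=1,\dots,Q$. Write the doubled charges as $S_a=\pm1$ on the side sites and $\chi_i\pm p_i$ on the rungs. Exactly one of $\chi_i$ and $p_i$ is nonzero, and it equals $\pm1$. Up to a constant,
\begin{align*}
4h={}&\frac2\epsilon\sum_i\chi_i^2
+\sum_{i<j}\left[\Big(\frac4{j-i}-J_{j-i}\Big)\chi_i\chi_j+J_{j-i}\,p_ip_j\right]\\
&+\sum_{a,i}S_a\left(I^+_{i-a\Lambda}\chi_i+I^-_{i-a\Lambda}p_i\right)
+\sum_{a<a'}\frac{S_aS_{a'}}{\Lambda(a'-a)}.
\end{align*}
Here $J_d=2/d-2/\sqrt{d^2+\epsilon^2}$ and $I_d^\pm=1/r_+\pm1/r_-$, with $r_\pm^2=d^2+\frac14+(\delta\mp\epsilon/2)^2$. Since $I_d^-=2\delta\epsilon/[r_+r_-(r_++r_-)]$, these couplings obey
\[
J_1\ge0.99\epsilon^2,\qquad 0<J_d\le\frac{\epsilon^2}{d^3},\qquad
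7.8\,\delta\epsilon\le I_0^-\le8\delta\epsilon,\qquad
0<I_d^-\le\frac{\delta\epsilon}{|d|^3}\quad(d\ne0).
\]

First replace all charged rungs by neutral ones. The first term drops by 20 per replaced rung. The term $4/(j-i)$ rises by at most $4\ln2$ per replaced rung, because $\sum_{d\ge1}\cos(d\vartheta)/d\ge-\ln2$. The $I^+$ term rises by at most $4.1$ per replaced rung, and the $J$ and $I^-$ terms by less than $0.1$. The replacement therefore lowers $4h$ by at least 10.

With all rungs neutral, put $\theta_i=(-1)^ip_i$. Let $w$ be the number of walls, meaning places where $\theta_i\ne\theta_{i+1}$. Let $v$ be the number of side sites with $S_a=\theta_{a\Lambda}$. We compare each term with its value in the state $\theta\equiv1$, $S\equiv-1$.

A wall separates at most $d$ pairs of rungs at distance $d$. The $J$ term thus rises by at least
\[
2w\Big(J_1-\sum_{d\ {\rm even}}dJ_d\Big)\ge\epsilon^2w.
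\]
In the $I^-$ term, replace $\theta_i$ by $\theta_{a\Lambda}$. The error is at most $4w\sum_{d\ge1}dI_d^-\le0.35\epsilon^2w$. Since $\sum_i(-1)^iI^-_{i-a\Lambda}\ge5\delta\epsilon$, the resulting expression rises by at least $0.5\epsilon^2v$. Finally, the sequence $S_a$ changes sign at most $w+2v$ times, and each change lowers the last term by at most $2Q/\Lambda=0.1\epsilon^2$.

In total $4h$ rises by at least $\epsilon^2(0.55w+0.3v)$. The only states with $w=v=0$ are the reference state and its negative.
\end{proof}

\section{Results}

In both proofs the inner sites consist of a compact \emph{core} inside the cell and some \emph{helper} sites outside it. The helpers can accept electrons from the core. We denote the configurations of the core and of the helpers by $\sigma$ and $\eta$.

\begin{theorem}\label{thm:one}
Let $k$ be finite. For any $n$, $W$, $b$ and $\xi\le1$, there are constants $c$, $C$ and $x_0$ such that
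\begin{equation}
\frac{c}{\omega\ln^{6k+1}(\gamma/\omega)}\le\overline S(\omega)\le\frac C\omega
\end{equation}
for all $L\ge16(b+1)$ and all $\omega$ with $\ln(\gamma/\omega)\ge x_0$.
\end{theorem}

\begin{proof}
\emph{The core.} Let $m=2k+1$, and normalize the shape of the core by $\bz_1=0$ and $\sum_a|\bz_a|^2=1$. For $\sigma'\ne\pm\sigma$, the difference $h(\sigma)-h(\sigma')$ is a nontrivial combination of the functions $1/|\bz_a-\bz_{a'}|$. These are analytic and have distinct singularities, so the difference vanishes only on a null set. We can therefore fix a compact set of shapes, of positive measure, on which $h$ has just two ground states $\pm\sigma^*$ and $c\le\Delta\le C$ for all other states. Since $m$ is odd, the ground state charges $\pm q^*$ differ by at least 1.

Call two core states adjacent if one is obtained from the other by filling at most $k$ sites and emptying at most $k$ sites. As is usual in metastability \cite{Holley88}, define the barrier $g$ as the minimum, over chains of adjacent states from $\sigma^*$ to $-\sigma^*$, of the largest $\Delta$ on the chain. The ground states differ on $2k+1$ sites and so are not adjacent. Hence $c\le g\le C$.

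Take $R=4b+4$. Place the core at $\br_a=\br_1+\bz_a/\beta$, where $r_1<b/4$ and
\begin{equation}
x-1\le\beta g\le x.
\label{eq:tune}
\end{equation}
Place one helper in each of $m$ fixed disjoint closed balls in the shell $b<r<R/2$. The volume element of the relative coordinates of the core is $\beta^{-(3m-2)}d\beta$ times that of the shape. So the inner sites have this form with probability at least $c\,x^{-(3m-2)}=c\,x^{-(6k+1)}$. It suffices to show that $\omega S\ge c$ whenever they do and the outer sites are regular.

\emph{Weights.} We have $H_{\rm in}=\beta h(\sigma)+O(1)$, and the coupling to $U$ is at most $m\cU$ in absolute value. Equations~(\ref{eq:moment}) and (\ref{eq:weight}) give $c\le Ze^{\beta\min h}\le C$, and then
\begin{equation}
\pi(\sigma)\le Ce^{-\beta\Delta(\sigma)},\qquad
\pi(\sigma,\eta,\zeta)\ge c\,e^{-\beta\Delta(\sigma)}\pi_0(\zeta)\quad\text{for quiet }\zeta.
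\label{eq:w1}
\end{equation}

\emph{Lower bound on $\Theta$.} Take an optimal self-avoiding chain, and put $m$ electrons on the $2m$ inner sites. The helpers can then compensate any change in the charge of the core, so every step of the chain is an allowed move among inner sites. By (i), these moves have $\Phi e^{-2D/\xi}\ge c$. For each quiet $\zeta$ we obtain a path of at most $2^m$ moves, with $\mu\ge c\,\pi_0(\zeta)$ by Eqs.~(\ref{eq:tune}) and (\ref{eq:w1}). Equation~(\ref{eq:path}) gives $\Theta(\omega)\ge c$.

\emph{Trial function.} Let $u=q^*$ if $\sigma$ can be reached from $\sigma^*$ through adjacent states that all have $\Delta<g$, and let $u=-q^*$ otherwise. Then $u=q$ in both ground states, so $\langle(q-u)^2\rangle\le Ce^{-cx}$. Any move that changes $u$, including one that involves outer sites, has $\Delta\ge g$ at one end. Hence
\[
\cE(u)\le m^2\gamma\,\Gamma\,\pi(\Delta\ge g)\le C\gamma e^{-\beta g}\le C\omega.
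\]
For large $x$, Lemma~\ref{lem:crit} applies with $B$ independent of $x$ and $L$.
\end{proof}

If $k=\infty$, a single collective hop can bypass the barrier. We then force that hop to carry many electrons across a void.

\begin{theorem}\label{thm:two}
Let $k=\infty$. There are constants $C$ and $y_0$, depending on $n$, $W$, $b$ and $C_1$ but not on $\xi$, such that
\begin{equation}
\exp\left[-C(\xi x)^{6/5}\ln x\right]\le\omega\overline S(\omega)\le C
\label{eq:two}
\end{equation}
whenever $\xi x\ge y_0$ and $L\ge4\xi x$.
\end{theorem}

\begin{proof}
\emph{The core.} Put $y=\xi x$, and note that $y_0\le y\le x$ and $\xi\ge1/x$. Define
\[
Q=\lceil y^{3/5}\rceil,\qquad\rho=\frac{y}{2Q},\qquad R=2\rho+4,\qquad M=y^{6/5}\ln x.
\]
The distance $\rho$ is chosen so that $\gamma e^{-2Q\rho/\xi}=\omega$. Take the $m$ points of Lemma~\ref{lem:ladder}, with one of them at the origin, and shrink them by the factor $\beta=x^4$. The numbers $m$, $Q^2$, $R^3$ and $Q\rho$ are all at most $Cy^{6/5}$. Add $Q$ helper points on the sphere $r=\rho$, at mutual distances of at least 2. For large $y_0$ they fit on the sphere and lie outside the cell.

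Require one site within $x^{-7}$ of each of these $m+Q$ points, and no other inner site. This event has probability
\[
e^{-4\pi nR^3/3}\left(\tfrac{4\pi}{3}nx^{-21}\right)^{m+Q}\ge e^{-CM}.
\]
The displacements change $h$ by at most $Cm^2x^{-3}\le Cx^{-3/5}$. So $\pm\sigma^*$ remain the ground states, and all other states have $\Delta\ge c$. The radius $r_c$ of the core satisfies $mr_c\le Cx^{-8/5}\ll\xi$. We now assume that the outer sites are regular and show that $\omega S\ge e^{-CM}$.

\emph{Weights.} Since $U$ is harmonic, $|\nabla U|\le3\cU$ near the origin. In a ground state the core therefore acts on $U$ and on the helpers as a point charge $\pm Q/2$, with errors of at most $\cU$ and $CQ$. Apart from $\beta h$, the exponent in Eq.~(\ref{eq:weight}) is then bounded in absolute value by $CM+2Q\cU$. In an excited state it is bounded by $Cm^2+m\cU$.

Apply Eq.~(\ref{eq:moment}) with $\lambda=2Q$ and $\lambda=m$. The ground states contribute between $e^{-CM}$ and $e^{CM}$ to $Ze^{\beta\min h}$. The excited states contribute at most $\exp(-cx^4+Cm^2)$, where $m^2\le Cx^{12/5}$. Thus
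\begin{equation}
\pi(\sigma\ne\pm\sigma^*)\le e^{-x^3},\qquad
\pi(\pm\sigma^*,\eta,\zeta)\ge e^{-CM}\pi_0(\zeta)\quad\text{for quiet }\zeta.
\label{eq:w2}
\end{equation}

\emph{Lower bound on $\Theta$.} Let $\sigma^*$ be the ground state with charge $Q/2$. One move takes $\sigma^*$ with empty helpers to $-\sigma^*$ with full helpers. It has $D\le Q\rho+\xi$ and, by (i), $\Phi\ge e^{-CM}$. Using this move for every quiet $\zeta$ in Eq.~(\ref{eq:path}) gives $\Theta(\omega)\ge e^{-CM}$.

\emph{Trial function.} Let $u=Q/2$ if $\sigma=\sigma^*$ and $u=-Q/2$ otherwise. Then $\langle(q-u)^2\rangle\le m^2e^{-x^3}$. A move that changes $u$ either has an excited core at one end or connects the two ground states. In the second case at least $Q$ electrons travel between the core and other sites, so $D\ge Q\rho-\xi$. Since $\Gamma\le e^{CM}$,
\[
\cE(u)\le Q^2\gamma\,\Gamma\left[e^{-x^3}+e^{-(2/\xi-1)(Q\rho-\xi)}\right]\le e^{CM}\omega.
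\]
Because $M\ll x^3$, Lemma~\ref{lem:crit} applies with $B=e^{CM}$.
\end{proof}

To compare with earlier work, define the spectral exponent by $\gamma\overline S=(\gamma/\omega)^{\alpha}$. Theorem~\ref{thm:one} gives $\alpha=1+O(\ln x/x)$ at every temperature below $T_0$, with no saturation. The reason is that an isolated site needs an empty region whose size grows with $x$, which is exponentially unlikely. A cluster with a fixed number of sites need only shrink as $1/x$, which costs a power of $x$. For sequential hopping three sites are enough.

The upper bound shows that an exponent larger than 1 cannot persist as $\omega\to0$. A rough estimate suggests where the values in Ref.~\cite{Shtengel03} come from. For the parameters used there, most sites have no neighbor with a hopping exponent below $x\approx30$. The weight of the traps then grows with the available phase space, as $x^2$, $x^3$ or $x^5$ for a narrow band, a flat density of states or a Coulomb gap. At $x=30$ this gives local slopes between $1+2/x\approx1.07$ and $1+5/x\approx1.17$.

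For unrestricted tunneling, let $\xi\to0$ at fixed temperature, density and bandwidth. Theorem~\ref{thm:two} replaces the coefficient $(T/T_0)^{3/5}$ in Eq.~(\ref{eq:burin}) by $(T/T_0)^{6/5}\ln x$. It gives $\alpha\to1$ throughout the range
\begin{equation}
\frac{T_0}{T}\ll\ln\frac\gamma\omega\ll\frac{(T_0/T)^6}{\ln^5(T_0/T)}.
\end{equation}
In a chessboard one spacing sets both the barrier and the tunneling distance, so increasing one decreases the other. In a charged cluster the core sets the barrier and the void sets the tunneling distance.

These results have three limitations. First, we have not determined how the constants depend on temperature. The limit just described is one of nearest neighbor conduction, and in the variable range regime chessboards may well dominate at laboratory frequencies.

Second, real localized states do not interact as point charges at distances below $\xi$. Suppose that $1/r$ is replaced by a smaller nonnegative function for $r<r_0\le1$. This changes $\varepsilon_j$ by at most $Y_j/2$, which the coefficient 19 in Eq.~(\ref{eq:Kj}) already allows for. Theorem~\ref{thm:one} then holds with the same constants, but only for $x_0\le x\le c/r_0$, where the core spacings exceed $r_0$. The cores in Theorem~\ref{thm:two} are smaller than $\xi$, unlike the chessboards of Ref.~\cite{Burin06}, so that theorem applies only to the point charge model.

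Third, passing from charge noise to current noise requires an assumption about their coupling. Suppose that $\delta I/I$ is linear in the cell charges, and that each coefficient contains an independent random part with mean zero and variance $v_0$. The cross terms from these parts average to zero, so $\overline{S_I/I^2}\ge v_0\sum_{\rm cells}\overline S$, and both lower bounds carry over.

In summary, the point charge Coulomb glass has $1/f$ charge noise at arbitrarily low frequencies for any bounded order of hopping. With hopping of unbounded order and strong localization, the $1/f$ range in $\ln(\gamma/\omega)$ is at least the square of the previous estimate, up to logarithms.

\end{document}
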